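# Triple and quadruple junctions in tetrahedral and octahedral frame fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ginzburg–Landau computations, the singular lines of tetrahedral frame fields meet in threes, while those of octahedral frame fields meet in fours. We determine, with sharp angle conditions, all junctions of total weight at most four that occur in minimizing defect networks for these two symmetries. Four entangled lines entering a ball at the vertices of a regular tetrahedron form two triple junctions in the tetrahedral case and one quadruple junction in the octahedral case. We prove that tetrahedral triple junctions persist at every scale down to the vortex core. This yields an entire energy-minimizing solution in $\mathbb R^3$ whose defect set is asymptotically a triple junction. We also show that junctions of six and of eight lines occur.

## 1. Introduction

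In this paper we study how the singular lines of energy-minimizing frame fields meet. A *frame* is a rotated copy of a fixed figure in $\mathbb R^3$ with finitely many symmetries. The space of frames is $S^3/\Gamma$, where $\Gamma$ is a finite group of unit quaternions. Tetrahedral frames correspond to the binary tetrahedral group $2T$. The crosses used in hexahedral meshing correspond to the binary octahedral group $2O$.

Golovaty, Kurzke, Montero and Spirn [GKMS] identified tetrahedral frames with the symmetric traceless 3-tensors satisfying $\mathcal Q\mathcal Q^T=\frac{32}{27}I$, and introduced the energy

$$\frac12\int |\nabla \mathcal Q|^2+\frac1{\varepsilon^2}\Big|\mathcal Q\mathcal Q^T-\frac{32}{27}I\Big|^2 .\tag{1.1}$$

Their computations show triple junctions, whereas those for crosses in [GMS] show quadruple junctions. In [GKMS, §9] they ask for a rigorous explanation of this difference in the limit $\varepsilon\to0$.

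For abelian fundamental groups, the limiting defects solve a homological Plateau problem [LR, CO]. For finite non-abelian groups, Bulanyi, Van Schaftingen and Van Vaerenbergh [BVV] (for $p$-harmonic maps) and Canevari, Fu and Wang [CFW1, CFW2] showed that the defects form a network of segments which solves a homotopical Plateau problem. To our knowledge, the junctions for $2T$ and $2O$ have not been determined. The difficulty is that competitors may be knotted or linked, and that non-commuting lines cannot pass through each other [PT]. Simulations show that such lines can instead form a connecting rung [KKNU].

A junction in the limit also need not be a junction at scale $\varepsilon$. For the planar Allen–Cahn system, entire triple-junction solutions were constructed in [BGS] with symmetry and in [AG, SS] without it. We know of no counterpart for the vortex lines of (1.1).

### 1.1. Results and organization of the paper

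Section 2 recalls the limit of minimizers. Each singular line carries a weight, and we call the lines of least weight, normalized to $1$, *elementary*.

In Section 3 we work with an arbitrary $\Gamma$. Any four unit vectors with sum zero can be written, in suitable coordinates, as

$$(a_1,a_2,a_3),\quad(a_1,-a_2,-a_3),\quad(-a_1,a_2,-a_3),\quad(-a_1,-a_2,a_3),\tag{1.2}$$

with $a_i\ge0$. We solve the Plateau problem for four elementary lines ending at these points (Theorem 3.5). The quadruple junction is minimizing exactly when $2a_i\le w_i$ for each $i$, where $w_i$ is the topological cost of the boundary datum along the great circle $\{x_i=0\}$. The lower bounds play the role of the calibrations of [LM]. They use only planar discs, and therefore apply to arbitrarily tangled competitors.

In Section 4 we obtain the complete list of junctions of total weight at most four (Theorem 4.2). With $\vartheta_*=2\arccos\frac89\approx54.5^\circ$, it reads as follows.

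| | Three rays | Four elementary rays with sum zero |
|---|---|---|
| $2T$ | weights $1,1,1$, at $120^\circ$ | some two rays make an angle $\ge120^\circ$ |
| $2O$ | weights $1,1,\frac{16}9$, with the elementary rays at angle $\vartheta_*$ | every two rays make an angle $\ge\vartheta_*$ |

Thus three elementary lines can meet for $2T$ but not for $2O$. The regular quadruple junction is minimizing for $2O$, and it breaks into two triple junctions for $2T$ (Corollary 4.3).

In Section 5 we prove that elementary triple junctions persist down to scale $\varepsilon$, and generic quadruple junctions down to a power of $\varepsilon$ (Theorem 5.1). In particular, (1.1) with $\varepsilon=1$ has an entire minimizer whose energy in $B_R$ is

$$\Big(\frac{128\pi}{27}+o(1)\Big)R\log R$$

and all of whose blow-downs are triple junctions.

In Section 6 we return to frames aligned with the normal of a sphere. When the boundary vortices are pinned symmetrically, the limit has a single junction, with six lines for $2T$ and eight for $2O$. Section 7 lists what remains open.

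## 2. Minimizers and their defect networks

### 2.1. Notation

Let $\Gamma\neq\{1\}$ be a finite subgroup of $S^3$, and let $N\subset\mathbb R^m$ be isometric to a multiple of $S^3/\Gamma$. The potential $f\in C^\infty(\mathbb R^m)$ is nonnegative and vanishes exactly on $N$. Its Hessian is positive definite on the normal spaces of $N$, and $y\cdot Df(y)>0$ for large $|y|$. Appendix A checks these assumptions for the potentials of [GKMS] and [GMS]. We set

$$E_\varepsilon(u,\Omega)=\int_\Omega e_\varepsilon(u),\qquad e_\varepsilon(u)=\tfrac12|\nabla u|^2+\varepsilon^{-2}f(u).$$

A *minimizer* in $\Omega$ minimizes $E_\varepsilon$ for its own boundary values on every ball $B\Subset\Omega$.

Free homotopy classes of loops in $N$ are conjugacy classes in $\Gamma$. Put $\ell(g)=\arccos(\operatorname{Re}g)$ and $\ell_0=\min_{g\ne1}\ell(g)$. The *cost* of $g$ is

$$\|g\|=\min\Big\{\sum_i \ell(g_i)^2/\ell_0^2:\ g=g_1\cdots g_k\Big\}.$$

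It is subadditive, invariant under conjugation and inversion, and at least $1$ for $g\neq1$. We call $g$ *elementary* if $\|g\|=1$.

Let $\kappa=\operatorname{sys}(N)^2/4\pi$. By [MRV], the least energy in a disc with a fixed smooth boundary loop of class $g$ is

$$\kappa\|g\|\,|\log\varepsilon|+O(1).\tag{2.1}$$

The upper bound is attained by an $N$-valued map with finitely many homogeneous point singularities, cut off at scale $\varepsilon$.

In $2T$ we have $\ell_0=\pi/3$, and the elements with $\ell=\frac\pi3,\frac\pi2,\frac{2\pi}3,\pi$ cost $1,2,2,3$. In $2O$ we have $\ell_0=\pi/4$. The only costs in $(0,2)$ are then $1$ and $16/9$, the latter for $\ell=\pi/3$. In general, $\|-1\|\ge\pi/\ell_0$.

### 2.2. Networks

**Definition 2.1.** A *network* in $\Omega$ is a locally finite union $S$ of segments, together with a continuous map $v:\Omega\setminus S\to N$. We subdivide $S$ so that segments meet only at endpoints. The *weight* $\theta$ of a segment is the cost of $v$ on a small circle around it. The *mass* is $M(S)=\int_S\theta\,d\mathcal H^1$.

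Segments of weight zero are disregarded when we describe a network. A *junction* is an interior point $y$ where at least three segments meet, and $\Theta(y)$ is the sum of their weights. A network in an open set is *minimizing* if no modification compactly supported in a ball lowers its mass.

Let $K$ be a closed ball, $A\subset\partial K$ a finite set of *terminals*, and $h:\partial K\setminus A\to N$ a continuous map. The weight of a terminal is the cost of a small loop around it, and is assumed positive. A *competitor* for $h$ is a network in $K$ with $S\cap\partial K=A$ and $v=h$ on $\partial K\setminus A$. Extending $h$ radially from an interior point gives a competitor, the *star* with that centre.

A network that minimizes mass is *balanced*. This means that $\sum_l\theta_l\xi_l=0$ at each interior point $y$, where $\xi_l$ are the outgoing unit directions. Indeed, replacing the network in a small ball around $y$ by a star centred at $y'$ changes the mass by

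$$-\sum_l\theta_l\,\xi_l\cdot(y'-y)+O(|y'-y|^2).$$

A balanced network therefore consists of straight *edges* of constant weight, which end only at junctions or on the boundary.

### 2.3. Limits of minimizers

We use two theorems of Canevari, Fu and Wang, stated here in our setting.

**Theorem 2.2** ([CFW1, Theorem 1.2 and the remark following it]). *Let $u_j$ be minimizers of $E_{\varepsilon_j}$ in a bounded domain $\Omega\subset\mathbb R^3$, with $\varepsilon_j\to0$, $|u_j|\le L$ and $E_{\varepsilon_j}(u_j,\Omega)\le L|\log\varepsilon_j|$. Along a subsequence,*

$$\frac{e_{\varepsilon_j}(u_j)\,dx}{\kappa|\log\varepsilon_j|}\rightharpoonup\mu .$$

*In $\Omega$, the measure $\mu$ is carried by a locally finite union $S$ of segments and has constant positive density on each of them. On compact subsets of $\Omega\setminus S$ the energies are bounded, and $u_j$ converges in $H^1$ to a locally minimizing harmonic map $u_*$ into $N$. The convergence is locally uniform where $u_*$ is smooth.*

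We need the following local minimality property. Its proof uses a comparison construction of the kind found in [BVV, CFW2].

**Lemma 2.3.** *The pair $(S,u_*)$ is a minimizing network, and $\mu=\theta\,\mathcal H^1\llcorner S$ in $\Omega$.*

*Proof.* In a ball disjoint from $S$, the map $u_*$ lifts to an $H^1$ map into $S^3$ [BC]. The lift is minimizing, hence smooth [SU]. Thus $(S,u_*)$ is a network, and $u_j\to u_*$ locally uniformly off $S$.

Let $\Pi$ be the nearest point projection onto $N$, and let $\chi$ be a cutoff function. The map

$$\Pi\big(u_*+\chi(u_j-u_*)\big)+\chi\,(u_j-\Pi u_j)\tag{2.2}$$

passes from $u_*$ to $u_j$. It has bounded energy on compact sets off $S$, because $f$ is comparable to $\operatorname{dist}^2(\cdot,N)$ near $N$.

Take a thin cylinder around a piece of a segment, and use (2.2) to make $u_j$ equal to $u_*$ on its lateral boundary. Applying (2.1) on each cross-section, and then Fatou's lemma, gives $\mu\ge\theta\mathcal H^1\llcorner S$.

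Now let $(S',v)$ agree with $(S,u_*)$ outside a compact subset of a ball $B\Subset\Omega$. We may assume that $v$ is smooth off $S'$. It suffices to prove that $\mu(B)\le M(S'\cap B)$, since this applies in particular to $S'=S$.

Let $V$ consist of the endpoints of segments of $S'$ in $B$ and the points of $S\cap\partial B$. Fix a small $\delta>0$. Outside the balls $B_\delta(p)$, $p\in V$, the segments of $S'\cap B$ have disjoint thin tubular neighbourhoods compactly contained in $B$. In the inner half of each tube, insert a planar map realizing (2.1), independent of the axial variable. In the outer half, join it to $v$ by a fixed smooth homotopy. Use (2.2) in a thin collar of $\partial B$ to join the result to $u_j$, and keep $u_j$ outside $B$.

For large $j$, the resulting map has energy at most $C\delta|\log\varepsilon_j|$ in each shell $B_{2\delta}(p)\setminus B_\delta(p)$, with $C$ independent of $\delta$. Some sphere in the shell therefore carries energy at most $C|\log\varepsilon_j|$. Fill that sphere by the $0$-homogeneous extension, at a cost of at most $C\delta|\log\varepsilon_j|$. Minimality of $u_j$ gives $\mu(B)\le M(S'\cap B)+C\delta$. Let $\delta\to0$. ∎

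For Dirichlet problems, let $h:\partial B_1\setminus A\to N$ be smooth and $0$-homogeneous in local coordinates centred at each terminal. Let $h_\varepsilon$ be obtained by cutting off $h$ at scale $\varepsilon$ near the terminals, as in [CFW2, Definition 1.1].

**Theorem 2.4** ([CFW2, Theorems A, B and D]). *Global minimizers of $E_\varepsilon$ in $B_1$ with boundary values $h_\varepsilon$ satisfy the bounds of Theorem 2.2. Along a subsequence, their normalized energy measures converge on $\overline B_1$ to $\theta\mathcal H^1\llcorner S$, where $S$ is a competitor of least mass for $h$.*

In [CFW2] the map $v$ is required to be locally $H^1$ up to the boundary, rather than continuous. This makes no difference here. Its local lifts define a $\Gamma$-bundle over $\overline B_1\setminus S$. Since $S^3$ is 2-connected, the associated $S^3$-bundle has a continuous section extending $h$, and this section has the same weights. Conversely, a continuous $v$ can be smoothed.

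In particular, if the competitor of least mass is unique, then the energy measures of the whole family of global minimizers converge to it.

## 3. Networks with three or four ends

In this section $\Gamma$ is arbitrary. Unless stated otherwise, $K=\overline B_1$ and $S$ is a competitor.

### 3.1. Splitting and slicing

**Lemma 3.1.** *Let $K$ be any ball. Consider a balanced star in $K$ with centre $y$, directions $\xi_l$ and weights $\theta_l$. Let $e$ be a unit vector orthogonal to no $\xi_l$, and let $w$ be the cost of $h$ on $\partial K\cap(y+e^\perp)$. For small $t>0$ there is a competitor whose mass exceeds that of the star by*

$$2t\Big(w-\sum_l\theta_l(\xi_l\cdot e)_+\Big)+O(t^2).$$

*Proof.* Extend $h$ radially from $y$ to the disc $K\cap(y+e^\perp)$. Then extend radially from $y\pm te$ to the two parts of $K$ that this disc separates. The new network joins $y\pm te$ to the terminals on the corresponding side. It also has a rung of weight $w$ from $y-te$ to $y+te$. Expand its mass in $t$ and use the balance condition. ∎

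For $n\ne0$, let $\omega_n(t)$ be the total weight of the segments crossing the plane $\{n\cdot x=t\}$. If $\tau$ denotes the unit tangent of $S$, then

$$\int\omega_n(t)\,dt=\int_S\theta\,|n\cdot\tau|\,d\mathcal H^1.\tag{3.1}$$

Suppose that a planar disc meets $S$ transversally, away from its own boundary and from the endpoints of segments. Its boundary loop is a product of conjugates of the loops around the intersection points. Hence

$$\text{total weight crossing the disc}\ \ge\ \text{cost of its boundary loop}.\tag{3.2}$$

Call a level $t$ *thin* in the direction $e$ if the plane $\{e\cdot x=t\}$ contains no endpoint of a segment and $\omega_e(t)<2$. Such a plane meets at most one segment of positive weight. The thin levels form an open set.

**Lemma 3.2.** *Let $e,n$ be orthonormal, and let $p_\pm=ae\pm bn$, with $b>0$, be elementary terminals. Suppose that all other terminals lie in $\{e\cdot x\le a_0\}$, where $a_0<a$. Suppose that $(a_0,a)$ contains thin levels in the direction $e$, and let $t_+$ be their supremum. For $0\le\alpha<1$ and $\bar\alpha=\sqrt{1-\alpha^2}$,*

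$$M(S\cap\{e\cdot x\ge t_+\})\ge2\alpha(a-t_+)+2\bar\alpha b.\tag{3.3}$$

*If $S$ is balanced, $\alpha>0$ and equality holds, then $t_+=a-\alpha b/\bar\alpha$, and this part of $S$ consists of the two segments from $p_\pm$ to $t_+e$.*

*Proof.* Let $t\in(a_0,a)$ be thin, and put $K_t=K\cap\{e\cdot x\ge t\}$. On the topological sphere $\partial K_t$, the punctures with nontrivial loops are $p_+$, $p_-$ and at most one other point.

For almost every $s\in(-b,b)$, the boundary of the disc $K_t\cap\{n\cdot x=s\}$ separates $p_+$ from $p_-$. On one of its sides, the only nontrivial puncture is $p_+$ or $p_-$. The loop is therefore elementary, and by (3.2) the disc is crossed by weight at least $1$. Letting $t\uparrow t_+$, we obtain the same bound in $K_{t_+}$.

Also $\omega_e\ge2$ almost everywhere on $(t_+,a)$. Integrating $1\ge\alpha|e\cdot\tau|+\bar\alpha|n\cdot\tau|$ and using (3.1) gives (3.3).

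If equality holds, every edge in $K_{t_+}$ is parallel to $\alpha e\pm\bar\alpha n$ and lies in $\{e\cdot x\le a,\ |n\cdot x|\le b\}$. Almost every slice $K_{t_+}\cap\{n\cdot x=s\}$ with $|s|<b$ has weight exactly $1$.

There is no junction in $\{e\cdot x>t_+\}$, since two of its edges would cross the same slices. Each edge in $K_{t_+}$ therefore runs from $p_+$ or $p_-$ down to the plane $\{e\cdot x=t_+\}$. Only one direction is available at each of these terminals. The two edges have equal length, and their projections on $n$ cover $(-b,b)$ exactly once. Hence they meet at $t_+e$, and $t_+=a-\alpha b/\bar\alpha$. ∎

**Lemma 3.3.** *Let the terminals be the $k=4$ points (1.2), or the $k=8$ points consisting of these and their opposites. Suppose that $\omega_{e_i}(t)\ge k/2$ for almost every $|t|<a_i$, for $i=1,2,3$. Then $M(S)\ge k$. If $a_1a_2a_3>0$ and $S$ is balanced, equality holds only for the star centred at the origin.*

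*Proof.* Since $\sum_i a_i|\tau_i|\le1$, formula (3.1) gives $M(S)\ge\sum_i a_i\cdot\frac k2\cdot2a_i=k$.

Suppose that equality holds. Every edge is then parallel to one of the vectors $p_1,\dots,p_4$ in (1.2) and lies in the box $P=\prod_i[-a_i,a_i]$. Almost every coordinate slice of $P$ has weight exactly $k/2$. At each terminal, the only available direction points to the origin. We call the corresponding edges radial.

We claim that a junction has at least two edges on each side of each coordinate plane through it. The only linear relation among the $p_l$ is $\sum_l p_l=0$. By balance, the weight in direction $p_l$ minus the weight in direction $-p_l$ is thus independent of $l$. If this difference is nonzero, all four directions $p_l$ occur, or all four directions $-p_l$ do. If it is zero, the junction is a crossing of at least two lines. The claim follows in both cases.

Let $\lambda\ge0$ be the least number such that $\lambda P$ contains all junctions. By the claim, $\lambda<1$. If $\lambda>0$, some junction $y$ lies on a face of $\lambda P$, say $y_1=\lambda a_1$. The $k/2$ radial edges crossing the slab $\lambda a_1<x_1<a_1$ exhaust the weight of its slices. Two of them must therefore meet at $y$. This is impossible, because $y\ne0$.

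Hence $\lambda=0$, and all radial edges reach the origin. They account for the whole mass. ∎

### 3.2. Three and four terminals

**Proposition 3.4.** *Let $\frac12\le a<1$ and $b=\sqrt{1-a^2}$. Suppose that the terminals are two elementary points $(a,\pm b,0)$ and the point $(-1,0,0)$, of weight $2a$. Then the star centred at the origin is the unique competitor of least mass.*

*Proof.* The star has mass $2+2a$. By (3.2), $\omega_{e_1}\ge2a$ on $(-1,a)$.

If this interval contains no thin level, then $M(S)\ge2(1+a)$. The inequality is strict, since the edges cannot all be parallel to $e_1$: by (3.2), the planes $\{x_2=s\}$ with $0<s<b$ are crossed.

Otherwise, Lemma 3.2 with $\alpha=a$ gives

$$M(S)\ge2a(a-t_+)+2b^2+2a(t_++1)=2+2a.$$

If equality holds, $S$ is a minimizer and so is balanced. Then $t_+=0$, and $S\cap\{x_1\ge0\}$ consists of two arms of the star. In $\{x_1<0\}$ all edges are parallel to $e_1$, and the slices have weight $2a<2$. This part is therefore the third arm. ∎

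Now let $p_1,\dots,p_4$ be distinct unit vectors with sum zero. The vectors $p_1+p_2$, $p_1+p_3$ and $p_1+p_4$ are mutually orthogonal, which gives the form (1.2). At most one $a_i$ vanishes, and the angles between the rays are $2\arccos a_i$.

For $a_i>0$, let $w_i$ be the cost of $h$ on the great circle $\{x_i=0\}$. If the terminals are elementary, then $w_i\le2$.

When $w_i<2a_i$, let $H_i$ be the competitor constructed in Lemma 3.1 with

$$e=e_i,\qquad \alpha=w_i/2,\qquad b_i=\sqrt{1-a_i^2},\qquad t=a_i-\alpha b_i/\bar\alpha .$$

Its mass is $4(\alpha a_i+\bar\alpha b_i)<4$. If $w_i>0$, it has two triple junctions joined by a rung.

**Theorem 3.5.** *Suppose that the four terminals (1.2) are elementary. The least mass is attained by the star centred at the origin or by one of the networks $H_i$. In particular, the star is minimizing if and only if*

$$2a_i\le w_i\qquad\text{whenever }a_i>0.$$

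*If $0<2a_i<w_i$ for all $i$, the star is the unique minimizer. If $w_i<2a_i$ for exactly one index $i$, and $w_i>0$, then $H_i$ is the unique minimizer.*

*Proof.* If none of the intervals $(-a_i,a_i)$ contains a thin level in the direction $e_i$, Lemma 3.3 gives $M(S)\ge4$.

Suppose instead that $(-a_i,a_i)$ contains thin levels, with infimum $t_-$ and supremum $t_+$. Then $t_-<t_+$. Put $\alpha=\min(a_i,w_i/2)$. Apply Lemma 3.2 in the directions $e_i$ and $-e_i$, and use $\omega_{e_i}\ge w_i$ between the levels $t_-$ and $t_+$. This gives

$$M(S)\ge4(\alpha a_i+\bar\alpha b_i)+(w_i-2\alpha)(t_+-t_-).\tag{3.4}$$

The first term equals $M(H_i)$ if $w_i<2a_i$, and equals $4$ otherwise. The second term is nonnegative. This proves the first two assertions.

If $0<2a_i<w_i$ for all $i$, then (3.4) gives $M(S)>4$ whenever there is a thin level. A minimizer therefore has none, and it is the star by Lemma 3.3.

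In the last case, a minimizer has mass $M(H_i)<4$, so it has thin levels in the direction $e_i$. Equality holds in both applications of Lemma 3.2, which identifies the two forks of $H_i$. Between them, all edges are parallel to $e_i$ and the slices have weight $w_i<2$. There is thus a single edge, and by balance it joins the two forks. ∎

**Remark 3.6.** The statements about stars remain true in any ball, for a balanced star with any interior centre $y$. Indeed, extend each competitor along the rays from $y$ up to a large sphere centred at $y$. This adds the same constant to every mass.

## 4. Junctions of tetrahedral and octahedral frames

In this section we compute the numbers $w_i$ with quaternions and deduce the junction laws. If the four terminals are coplanar, we define the missing $w_i$ by displacing them slightly, together with $h$.

**Lemma 4.1.** *Suppose that the four terminals are elementary.*

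1. *For $\Gamma=2T$, if no $w_i$ vanishes, then $(w_1,w_2,w_3)$ is a permutation of $(1,2,2)$. Every permutation occurs for some $h$.*
2. *For $\Gamma=2O$, if at most one $w_i$ vanishes, then the nonzero ones equal $16/9$. The triple $(\frac{16}9,\frac{16}9,\frac{16}9)$ occurs for some $h$.*

*Proof.* Take a base point in the spherical triangle $p_1p_2p_3$, and take loops that run straight to each vertex and around it. Orient them so that their product encircles $p_4$. Their classes $g_1,g_2,g_3$, and the product $g_1g_2g_3$, are elementary. Every such triple comes from some $h$, since the punctured sphere retracts onto these three loops.

Each of the three great circles is isotopic to a loop around one side of the triangle. The $w_i$ are therefore the three numbers $\|g_jg_l\|$.

For pure quaternions $m_1,m_2,m_3$, put $s=\sum_{j<l}m_j\cdot m_l$ and $D=\det(m_1,m_2,m_3)$. Then

$$\operatorname{Re}\,(1+m_1)(1+m_2)(1+m_3)=1-s-D.$$

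In $2T$ the elementary elements are $g_j=(1+m_j)/2$ with $m_j\in\{\pm1\}^3$. The product is elementary exactly when $s+D=-3$. If no $w_i$ vanishes, no two $m_j$ are opposite. If two were equal, we would have $D=0$ and $s\ge1$, which is impossible.

So the $m_j$ lie on three different diagonals of the cube. Then $D=\pm4$, and the three inner products are $\pm1$ with product $-1$. The condition $s+D=-3$ forces them to be $-1,1,1$ in some order. Since $\operatorname{Re}g_jg_l=(1-m_j\cdot m_l)/4$, the costs are $1,2,2$. The vectors $(1,1,1)$, $(1,-1,-1)$, $(1,-1,1)$ and their cyclic reorderings give all three permutations.

In $2O$ the elementary elements are $g_j=(1+m_j)/\sqrt2$ with $m_j\in\{\pm e_1,\pm e_2,\pm e_3\}$. The condition is now $s+D=-1$. If two $m_j$ are equal, the third must be their opposite, and two of the $w_i$ vanish. Otherwise each pair is opposite or orthogonal, and has cost $0$ or $16/9$. An orthonormal triple with $D=-1$ gives $16/9$ three times. ∎

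**Theorem 4.2.** *Let $y$ be a junction of a minimizing network, for instance of a limit of minimizers of $E_\varepsilon$.*

1. *We have $\Theta(y)\le4\max_g\|g\|$. For $\Gamma=2T$, the number $\Theta(y)$ is an integer between $3$ and $12$.*
2. *If $\Gamma$ is $2T$ or $2O$ and $\Theta(y)\le4$, the edges at $y$ form one of the stars in the table of §1.1.*
3. *Every star in that table minimizes mass for some datum $h$.*
4. *Suppose that a star in the table has three rays, or has four non-coplanar rays and satisfies the angle condition strictly. Then, for some $h$, it is the limit of the global minimizers in $B_1$. A junction of the same type persists when the terminals are moved slightly.*

*Proof.* In a small ball around $y$, the network is a minimizing star. Lemma 3.1 gives

$$\sum_l\theta_l(\xi_l\cdot e)_+\le\max_g\|g\|$$

for almost every unit vector $e$. The mean of $(\xi_l\cdot e)_+$ over the sphere is $1/4$. This proves (1).

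Suppose that $\Theta(y)\le4$. If there are three rays, balance gives the strict triangle inequality, so every weight is less than $2$. For $2T$, all weights are then $1$. For $2O$, they are $(1,1,1)$ or $(1,1,\frac{16}9)$. The first case is impossible: elementary elements of $2O$ lie outside the index-two subgroup $2T$, so no three of them have product $1$. Balance determines the angles.

If there are four rays, all are elementary, and Theorem 3.5 applies. For $2T$ and non-coplanar rays, Lemma 4.1 gives $a_i\le\frac12$ for some $i$. This is an angle of at least $120^\circ$. Four coplanar rays contain an opposite pair, so they satisfy the same condition. For $2O$, Lemma 4.1 gives $a_i\le\frac89$ for all $i$. This proves (2).

For the converse, note that the product of $\frac12(1+\mathbf i+\mathbf j+\mathbf k)$ and $\frac12(1+\mathbf i-\mathbf j-\mathbf k)$ is elementary in $2T$. The product of $(1+\mathbf i)/\sqrt2$ and $(1+\mathbf j)/\sqrt2$ has cost $16/9$ in $2O$. These identities provide data for Proposition 3.4.

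For four rays, use Theorem 3.5 with the data of Lemma 4.1. In the case of $2T$, assign the cost $1$ to an index with the smallest $a_i$. This proves (3), and also uniqueness under the hypotheses of (4). Theorem 2.4 then gives the convergence.

After a small displacement of the terminals, the function $x\mapsto\sum_l\theta_l|x-p_l|$ has its minimum near $0$. The star centred at this minimum is balanced. The costs are unchanged and the strict inequalities persist, so Remark 3.6 applies. ∎

**Corollary 4.3.** *Let $h$ have four elementary terminals at the vertices of a regular tetrahedron. Assume that they are entangled, in the sense that $w_1w_2w_3\neq0$. For $\Gamma=2T$, the global minimizers concentrate on a tree with exactly two triple junctions. For $\Gamma=2O$, they concentrate on the star with one quadruple junction.*

*Proof.* Here $2a_i=2/\sqrt3$, and $1<2/\sqrt3<16/9$. Apply Lemma 4.1 and Theorems 3.5 and 2.4. ∎

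## 5. Junctions at small scales and an entire solution

In this section $\Gamma$ is again arbitrary. For a minimizer $u$ in $B_r(x)$, with $r>\varepsilon$, define a measure on $\overline B_1$ by

$$\mu_{x,r}(A)=\frac{E_\varepsilon(u,\,x+rA)}{\kappa\, r\log(r/\varepsilon)}.$$

This is the normalized energy of $u(x+r\,\cdot)$, which minimizes $E_{\varepsilon/r}$.

Stars will now have unit weights and centre $0$, and we identify them with their length measures. We write $|C-C'|$ for the largest distance between corresponding directions of two stars. The distance $d$ between measures on $\overline B_1$ is defined by testing against 1-Lipschitz functions bounded by $1$.

A balanced star with three rays is called a $Y$. We call a balanced star *generic* if it is a $Y$, or if it has four rays and none of the numbers $2a_i$ is the cost of an element of $\Gamma$. For example, the regular quadruple junction is generic for $2O$.

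**Theorem 5.1.** *Let $u_j$ be as in Theorem 2.2. Suppose that the limit network coincides near $0$ with a generic star $C_0$.*

**(a)** *Suppose that $C_0$ is a $Y$. There are points $x_j\to0$ such that, whenever $\rho_j\to0$ and $\rho_j/\varepsilon_j\to\infty$, every limit of the measures $\mu_{x_j,\rho_j}$ of $u_j$ is a $Y$.*

*Moreover, a subsequence of $u_j(x_j+\varepsilon_j\,\cdot)$ converges in $C^2_{\rm loc}$ to a bounded minimizer $U$ of $E_1$ in $\mathbb R^3$. Every limit of the measures $\mu_{0,R}$ of $U$ as $R\to\infty$ is a $Y$.*

**(b)** *Suppose that $C_0$ has four rays, and let $\eta_0>0$. There are $\sigma>0$ and $x_j\to0$ such that, whenever $\varepsilon_j^\sigma\le\rho_j\to0$, every limit of $\mu_{x_j,\rho_j}$ is a balanced four-ray star $C$ with $|C-C_0|\le\eta_0$.*

The proof recentres the junction from one scale to the next, in the manner of the regularity theory for soap films [Ta]. The point is that minimizing networks near a generic star are exactly stars.

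**Lemma 5.2.** *Let $\mathcal K$ be a compact family of generic stars with $k$ rays, and let $\eta>0$. There is $\delta>0$ with the following property. Suppose that a measure $\mu$ on $\overline B_1$ restricts in $B_1$ to $\theta\mathcal H^1\llcorner S$, where $S$ is minimizing. Suppose also that $d(\mu,C)\le\delta$ for some $C\in\mathcal K$. Then $S$ coincides in $B_{1/2}$ with $y+C'$, where $|y|<\eta$ and $C'$ is a balanced star with $k$ rays and $|C'-C|<\eta$.*

*Proof.* It suffices to consider minimizing networks $S_j$ whose measures converge to some $C\in\mathcal K$.

For a balanced network, $M(S_j\cap B_r(x))/r$ is nondecreasing in $r$. Its limit as $r\to0$ is $2\theta$ on an edge, and at least $3$ at a junction. Consequently, on compact subsets of $B_1$, the sets $S_j$ lie in shrinking neighbourhoods of $C$. On compact subsets of $B_1\setminus\{0\}$ they eventually have no junctions. Their weights there equal $1$, because the set of costs is finite.

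An edge that meets $\partial B_{1/2}$ therefore crosses the annulus $\frac14<|x|<\frac34$, nearly parallel to a ray of $C$. Convergence of mass leaves exactly one such edge for each ray. Thus $S_j$ is a minimizing competitor in $\overline B_{1/2}$ with $k$ elementary terminals. These converge to the points of $C\cap\partial B_{1/2}$.

Let $y_j$ minimize the sum of the distances to these terminals. Then $y_j\to0$, and the star $y_j+C_j$ through the terminals is balanced, with $C_j\to C$. If $k=3$, Proposition 3.4 and Remark 3.6 show that it equals $S_j$ in $B_{1/2}$.

If $k=4$, pass to a subsequence on which the costs $w_i$ for $y_j+C_j$ are constant. Let $a_i$ be the parameters of $C$. If $2a_i>w_i$ for some $i$, Lemma 3.1 gives competitors of mass at most $2-c$, with $c>0$ independent of large $j$. This contradicts $M(S_j\cap B_{1/2})\to2$. Since $C$ is generic, it follows that $0<2a_i<w_i$ for all $i$. These inequalities also hold for $C_j$ when $j$ is large. Theorem 3.5 and Remark 3.6 finish the proof. ∎

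**Lemma 5.3.** *Let $\mathcal K$, $\eta\le\frac1{16}$ and $\delta$ be as in Lemma 5.2, and fix $L$. There is $\Lambda>8$ with the following property. Let $u$ be a minimizer in $B_r(x)$ with $|u|\le L$ and $r\ge\Lambda\varepsilon$. Suppose that $d(\mu_{x,r},C)\le\delta$ for some $C\in\mathcal K$. Then there are a point $x'$ and a balanced star $C'$ with $k$ rays such that*

$$|x'-x|<\eta r,\qquad|C'-C|<\eta,\qquad d(\mu_{x',r/4},C')\le\delta.$$

*Proof.* Otherwise, take counterexamples with $r_j/\varepsilon_j\to\infty$ and rescale them to $B_1$. Their normalized energies are at most $k+\delta$. By Theorem 2.2 and Lemma 2.3, a subsequence converges to a minimizing network. By Lemma 5.2, this network equals $y+C'$ in $B_{1/2}$. For $x_j'=x_j+r_jy$ we then have $d(\mu_{x_j',r_j/4},C')\to0$, a contradiction. ∎

*Proof of Theorem 5.1.*

**Step 1. Chains of balls.** Suppose that Lemma 5.3 can be applied repeatedly. It gives radii $r_i=4^{-i}r_0$, centres $x^i$ and stars $C_i\in\mathcal K$, for $0\le i\le n$, with

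$$d(\mu_{x^i,r_i},C_i)\le\delta,\qquad|x^{i'}-x^i|\le r_i/12\quad(i'\ge i).\tag{5.1}$$

Consider a sequence of such chains, and radii $\rho\le r_0/4$ with $\rho/r_n\to\infty$. We claim that every limit of $\mu_{x^n,\rho}$ is a balanced star centred at the origin, within $\eta$ of $\mathcal K$.

Choose $i$ with $4\rho\le r_i<16\rho$, and rescale $B_{r_i}(x^i)$ to $B_1$. By Lemma 5.2, a subsequence converges in $B_{1/2}$ to some $y+C'$. The rescaled balls $B_\rho(x^n)$ stay inside $\overline B_{1/3}$. Let $z$ be the limit of their centres.

Fix $m\ge1$. The rescaled balls $B_{r_{i+m}}(x^{i+m})$ converge to a ball of radius $4^{-m}$ inside $B_{1/2}$, which contains $z$. By (5.1) and Lemma 5.2, it contains a junction of the limit network. That junction can only be $y$. Hence $|y-z|\le2\cdot4^{-m}$ for every $m$, so $y=z$. This proves the claim.

We shall start each chain at $x^0=0$, with $r_0$ fixed and so small that the limit network equals $C_0$ in $B_{2r_0}$. Then (5.1) holds at $i=0$ for large $j$. The argument just given, applied at $i=0$, shows that $x^n\to0$ whenever $n\to\infty$.

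**Step 2. Triple junctions.** Let $\mathcal K$ be the family of all $Y$'s, and let $\eta=1/16$. Each new star $C'$ again belongs to $\mathcal K$. We can therefore continue the chain for $u_j$ until $\Lambda\varepsilon_j/4\le r_n<\Lambda\varepsilon_j$. Set $x_j=x^n$. Step 1 proves the first assertion of (a).

The maps $u_j(x_j+\varepsilon_j\,\cdot)$ are bounded solutions of $\Delta u=Df(u)$. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\mathbb R^3)$. Its limit $U$ is again a minimizer.

For fixed $m$, the rescaled ball with index $n-m$ has radius in $4^m[\Lambda/4,\Lambda)$. Its centre lies within one twelfth of that radius from $0$. After a diagonal extraction these balls converge for every $m$, and (5.1) passes to the limit. Thus $U$ has chains of arbitrary length that end at one fixed ball centred at $0$. Step 1 now proves the assertion about $U$.

**Step 3. The force along an edge.** In case (b) the angles could drift from one scale to the next. We control them with the divergence-free stress tensor

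$$T=e_\varepsilon(u)I-\nabla u^T\nabla u .$$

In the setting of Theorem 2.2, any limit of $T/(\kappa|\log\varepsilon|)$ has the form $A\mu$, with $A$ bounded and symmetric, $A\le I$ and $\operatorname{tr}A\ge1$. Test its divergence against fields that vanish on an edge and grow linearly in a normal direction. This shows that $A$ annihilates normal vectors. Hence

$$A=\tau\otimes\tau.\tag{5.2}$$

Let $\xi_l$ be the directions of $C_0$, and fix a small angle $\vartheta$. Choose smooth $0$-homogeneous functions $\psi_l$ equal to $1$ within angle $\vartheta$ of $\xi_l$, and to $0$ within angle $\vartheta$ of the other rays. Choose a smooth $\chi$ equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{3/8}$. With $T$ the stress tensor of $u(x+r\,\cdot)$, define

$$F_l(x,r)=-\int\psi_l\,T\nabla\chi .$$

Take $\eta\le\eta_0/3$ much smaller than $\vartheta$, and so small that the family $\mathcal K$ of balanced stars within $2\eta$ of $C_0$ consists of generic stars. Let $Z$ be the set of points of $\overline B_{3/8}\setminus B_{1/32}$ at angle at least $\vartheta/2$ from every $\xi_l$.

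In the proof of Lemma 5.3, the limit $y+C'$ now avoids $Z$. By Theorem 2.2, the rescaled energies on $Z$ stay bounded. By (5.2), the vector $F_l/(\kappa\log(r/\varepsilon))$ converges to the $l$-th direction $\xi_l'$ of $C'$. The same contradiction argument therefore allows us, after enlarging $\Lambda$, to add two conclusions to Lemma 5.3. The rescaled energy on $Z$ is bounded by a fixed constant, and

$$\Big|\frac{F_l(x,r)}{\kappa\log(r/\varepsilon)}-\xi_l'\Big|\le\eta.\tag{5.3}$$

Put $y'=(x'-x)/r$ and $\chi'=\chi(4(\cdot-y'))$. Testing $\operatorname{div}T=0$ with $\psi_l(\chi-\chi')$ gives

$$F_l(x,r)-F_l(x',r/4)=\int T\Big[(\chi-\chi')\nabla\psi_l-\big(\psi_l-\psi_l(\cdot-y')\big)\nabla\chi'\Big].$$

The field in brackets is bounded and supported in $Z$. Hence, with a fixed constant $c_0$,

$$|F_l(x,r)-F_l(x',r/4)|\le c_0.\tag{5.4}$$

**Step 4. Quadruple junctions.** Write $t_i=\log(r_i/\varepsilon_j)=t_0-i\log4$. By (5.2), $F_l(0,r_0)/(\kappa t_0)\to\xi_l$ as $j\to\infty$. Let $0<\sigma<\frac14$. As long as the chain is defined and $i\le\sigma t_0$, estimate (5.4) gives

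$$\Big|\frac{F_l(x^i,r_i)}{\kappa t_i}-\xi_l\Big|\le c_1\sigma+o(1),$$

with $c_1$ independent of $\sigma$ and $j$.

Choose $\sigma$ so that $c_1\sigma<\eta/2$. By (5.3), the next star $C_{i+1}$ belongs to $\mathcal K$ when $j$ is large. By induction, the chain continues up to $n=\lfloor\sigma t_0\rfloor$. Since $\log4>1$, we have $r_n/\varepsilon_j^\sigma\to0$. Step 1 proves (b), with $x_j=x^n$. ∎

**Corollary 5.4.** *The energy (1.1) with $\varepsilon=1$ has a bounded entire minimizer $\mathcal Q:\mathbb R^3\to\mathbb R^7$ with*

$$E_1(\mathcal Q,B_R)=\Big(\frac{128\pi}{27}+o(1)\Big)R\log R .$$

*For small $c>0$, every sequence $R\to\infty$ has a subsequence along which the sets $R^{-1}\{\operatorname{dist}(\mathcal Q,N)\ge c\}$ converge to a $Y$ in $B_1$, locally in the Hausdorff sense.*

*Proof.* Theorem 4.2 provides global minimizers converging to a $Y$. Apply Theorem 5.1(a). Appendix A gives $3\kappa=128\pi/27$.

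Off the limiting $Y$, the blow-downs converge locally uniformly to an $N$-valued map. A small disc transverse to an arm has a nontrivial boundary loop. It must therefore contain a point whose value lies outside a fixed tubular neighbourhood of $N$. ∎

The same proof gives an entire triple junction whenever $\Gamma$ contains three elementary elements with product $1$. This includes icosahedral frames, since the 600-cell has triangular faces.

## 6. Examples: frames aligned with the normal of a sphere

Consider frames on $\partial B_1$ that contain the normal vector, as in [GKMS, §8.5]. By the Poincaré–Hopf theorem, their indices add up to $2$. This allows six vortices of index $1/3$ for $2T$, or eight of index $1/4$ for $2O$. The authors of [GKMS] suggest that their computed tetrahedral network may contract to the centre in the limit. We prove that the global minimizers do concentrate on a star when the vortices are pinned symmetrically.

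**Theorem 6.1.** *Let $h$ be homotopic on $\partial B_1\setminus A$ to a frame field containing the normal. Assume one of the following.*

1. *$\Gamma=2T$, the set $A$ is $\{\pm e_1,\pm e_2,\pm e_3\}$, and each index is $1/3$.*
2. *$\Gamma=2O$, the set $A$ is $\{(\pm1,\pm1,\pm1)/\sqrt3\}$, and each index is $1/4$.*

*Then the global minimizers concentrate on the star joining the origin to $A$.*

*Proof.* Trivialize the tangent bundle over a spherical cap containing vortices of total index $I$. Along the boundary of the cap, the frame turns by $2\pi I$ about the normal. This loop has class $\cos\pi I+n_0\sin\pi I$, where $n_0$ is a unit pure quaternion. Hence each terminal is elementary, and a circle enclosing half of the terminals has class $-1$.

In case (2) we have $\|-1\|\ge4$. By (3.2), Lemma 3.3 applies with $k=8$, so the star is the unique minimizer.

In case (1), let $n_1,\dots,n_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Each plane $\{n_l\cdot x=t\}$ with $|t|<1$ has three terminals on either side. Thus $\omega_{n_l}(t)\ge3$. Since $\sum_l(n_l\cdot\tau)^2=4$, we have $\sum_l|n_l\cdot\tau|\le4$. By (3.1),

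$$4M(S)\ge4\cdot2\cdot3,$$

so $M(S)\ge6$, which is the mass of the star.

Equality requires $|n_l\cdot\tau|=1$ for all $l$, and this forces $\tau$ to be parallel to a coordinate axis. By balance, each edge then continues with constant weight to a full chord. The endpoints of that chord are terminals, so $S$ is the union of the three diameters.

Theorem 2.4 completes the proof in both cases. ∎

## 7. Discussion

The distinction observed in [GKMS] has two sources. Parity forbids a junction of three elementary lines for $2O$. In addition, the cheapest rung between two entangled pairs costs $1$ for $2T$ and $16/9$ for $2O$. These costs lie on opposite sides of the force $2/\sqrt3$ exerted by a pair in the regular configuration. The distinction is not absolute, since Theorems 4.2 and 6.1 give stable tetrahedral junctions of four lines, a tetrahedral junction of six lines, and octahedral junctions with three edges.

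Several questions remain open. We have not classified the junctions of total weight greater than four, and the largest total weight for $2T$ is only shown to lie between $6$ and $12$. We have not proved that the blow-down in Corollary 5.4 is unique. Nor do we know whether quadruple junctions persist below the scale $\varepsilon^\sigma$.

Finally, our examples pin the boundary vortices. If only normal alignment is imposed on the sphere, the finite-energy field of [GKMS, §8.2] shows that global minimizers have bounded energy, so their normalized energy measures tend to zero. The networks computed there at fixed $\varepsilon$ are local minimizers of the unpinned problem, and our results do not describe them directly.

## Appendix A: The tetrahedral and octahedral potentials

Both potentials have the form $f=\frac12|\Phi|^2$, with $\Phi$ quadratic. Their quartic parts are positive definite, which gives the condition at infinity. By rotational invariance, nondegeneracy reduces to showing that $\ker D\Phi$ has dimension $3$ at one frame.

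For (1.1), $\Phi=\mathcal Q\mathcal Q^T-\frac{32}{27}I$ on the seven-dimensional space of symmetric traceless 3-tensors. By [GKMS, Theorems 4.2 and 6.5], its zero set is $S^3/2T$, with the round metric multiplied by $512/9$. Hence

$$\kappa=\frac{512}9\cdot\frac{(\pi/3)^2}{4\pi}=\frac{128\pi}{81}.$$

At the standard frame, the only nonzero entries are $\mathcal Q_{123}=c=4/(3\sqrt3)$ and its permutations. For $\{i,j,k\}=\{1,2,3\}$,

$$D\Phi(H)_{ii}=4cH_{123},\qquad D\Phi(H)_{ij}=-2cH_{kkk}.$$

The rank is $4$, as required.

For crosses, $\Phi=\mathcal Q^2-\mathcal Q$ on the nine-dimensional affine space of symmetric 4-tensors with $\sum_k\mathcal Q_{ijkk}=\delta_{ij}$. Its zero set is $S^3/2O$ [GMS]. The induced metric is round, because the octahedral group acts irreducibly on $\mathfrak{so}(3)$.

The standard cross is the projection $P$ onto diagonal matrices, and

$$D\Phi(H)=PHP-(I-P)H(I-P).$$

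If this vanishes, only entries of the form $H_{iiij}$ with $i\ne j$, and their permutations, can be nonzero. The trace condition gives $H_{iiij}=-H_{jjji}$. The kernel therefore has dimension $3$.
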